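\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\chains}{\mathrm{C}}
\newcommand{\angles}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\so}{s}
\DeclareMathOperator{\ta}{t}
\newcommand{\pp}{\subsubsection{}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\stmt}[1]{\noindent\textit{#1}.\ }

\title{Cellular loops from six points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapranov and Voevodsky asserted that the faces of a convex polytope, oriented by a generic frame, form a pasting diagram.
Laplante-Anfossi, Medina-Mardones and Padrol proved that, in Steiner's model, this holds exactly when there are no cellular loops, and that there are polytopes on which no frame avoids such loops.
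We give short, self-contained proofs of both theorems.
For the second, the polytope is given by one formula in every dimension $d\geq 4$, and the loop is located by two steps of Gaussian elimination.
In dimension four this yields an explicit example with $72$ integer vertices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The faces of a simplex can be regarded as the cells of a higher category, each with a source and a target; this is the origin of Street's orientals \cite{Str87}.
Kapranov and Voevodsky announced in \cite[Thm.~2.3]{KV91} that the same is true of any convex polytope: once oriented by a generic frame of the ambient space, its faces should form a \emph{pasting diagram}.

This \emph{Kapranov--Voevodsky Conjecture} was settled by Laplante-Anfossi, Medina-Mardones and Padrol \cite{LMP24,LMP25}.
They extended the cellular strings of Billera, Kapranov and Sturmfels \cite{BKS94} to higher dimensions, and showed that closed strings, or \emph{cellular loops}, are the only obstruction in Steiner's model of pasting diagrams \cite{Ste04}.

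\medskip\stmt{Theorem}
The chain complex of a framed polytope is a Steiner diagram exactly when the polytope is free of cellular loops.

\medskip
Their main negative result is that the obstruction cannot always be removed by changing the frame.

\medskip\stmt{Theorem}
For every $d\geq 4$ there is a $d$-polytope on which every admissible frame induces a cellular loop.

\medskip
The purpose of this paper is to give simpler proofs of these two theorems.
We use only linear algebra and the basic properties of faces of polytopes.

The only earlier proof of the second theorem known to us is that of \cite[\S3.6]{LMP25}.
It reduces to orthonormal frames and proves, by expanding determinants, that after \emph{flattening} a polytope a large set of frames induces the same orientations on all its faces.
It then builds an auxiliary polytope by iterated stellar subdivisions, rotates $d!$ flattened copies of a looping polytope to match its facets, and attaches them by a second operation, \emph{squashing}.

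We keep the underlying plan, which is due to those authors: assemble thin copies of one looping polytope, and select a copy by looking at the largest coordinates of the frame.
Two observations remove the machinery.
First, a $1$-loop depends on only two linear functionals, so it suffices to control a picture of six points in the plane.
Second, if the copies are placed at distinct points of the unit sphere, then the single scaling $(\eps,\eps^2,\eps^3,\eps^4)$ both stabilizes that picture and keeps the required faces on the boundary.
The whole argument occupies Sections~\ref{s:six} and~\ref{s:inevitable}.
It produces a polytope with $6d(d-1)$ vertices, for which we give integer coordinates when $d=4$.
In Section~\ref{s:higher} the same formula gives the following refinement.

\medskip\stmt{Theorem}
For every $d\geq 4$ there is a $d$-polytope on which every admissible frame induces a cellular $k$-loop for each $k$ with $1\leq k\leq d-3$.

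\medskip
The first theorem is proved in Part~\ref{part:kv}.
As in \cite[\S4.4]{LMP25}, the point is to identify Steiner's atoms with extended sources and targets.
There this is deduced from a description of the latter as tight coherent subdivisions.
Here it is read off the boundary of a polygon, and the same computation shows that $\bd\circ\bd=0$.
The other results of \cite{LMP25}, on orientals, random polytopes, universality and regular directed complexes, are not treated.

\subsection*{Preliminaries}

We write $e_1,\dots,e_d$ for the canonical basis of $\R^d$ and $\angles{\cdot,\cdot}$ for the Euclidean inner product.
A polytope is the convex hull of a finite set, and its faces are the subsets on which some linear functional is maximal.
In particular, faces are non-empty.
We refer to \cite[Lec.~2]{Zie95} for their elementary properties.

\section{Framed polytopes}

We recall the definitions of \cite[\S2]{LMP25}, and express sources and targets through the sign of an affine function attached to each face.

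\subsection{Frames}

\pp
A \defn{frame} is an ordered basis $(v_1,\dots,v_d)$ of $\R^d$.
Let $v_1^*,\dots,v_d^*$ be its dual basis, and put $\pi_k=(v_1^*,\dots,v_k^*)\colon\R^d\to\R^k$.
The frame is \defn{admissible} for a polytope $P\subset\R^d$ if $\pi_k$ is injective on every $k$-face of $P$, for all $k$.
A generic frame is admissible.
A \defn{framed polytope} is a polytope with an admissible frame.

\pp\label{ss:dim}
In a framed polytope, a face $F$ with $\dim F>k$ contains a $(k+1)$-face, so $\pi_{k+1}(F)$ is full-dimensional in $\R^{k+1}$.
Consequently, a face on which a non-constant affine function of $v_1^*,\dots,v_{k+1}^*$ vanishes has dimension at most $k$.

\subsection{Sources and targets}

\pp
Let $F$ be a face of a framed polytope and let $0\leq k<\dim F$.
The \defn{$k$-source} $\so_k(F)$ (resp.\ \defn{$k$-target} $\ta_k(F)$) is the set of $k$-faces of $F$ that $\pi_{k+1}$ maps onto lower (resp.\ upper) facets of $\pi_{k+1}(F)$, the last coordinate being vertical.
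For $k=\dim F-1$ we write $\so(F)$ and $\ta(F)$; these two sets partition the facets of $F$.

\pp
Let $E$ be a $k$-face with $k<d$.
By admissibility, there is a unique function
\[
h_E=v_{k+1}^*-(\text{an affine function of }v_1^*,\dots,v_k^*)
\]
vanishing on $E$.
We call it the \defn{height over $E$}.
It is the equation of the hyperplane spanned by $\pi_{k+1}(E)$.
So, for a face $F\supsetneq E$,
\begin{equation}\label{eq:height}
E\in\so_k(F)\iff h_E\geq0\text{ on }F,
\qquad
E\in\ta_k(F)\iff h_E\leq0\text{ on }F.
\end{equation}
By \ref{ss:dim}, the sets $\so_k(F)$ and $\ta_k(F)$ are disjoint.

\pp\stmt{Remark}
In \cite{LMP25} each $n$-face $F$ is given the orientation $\beta_F$ on which $v_1^*\wedge\dots\wedge v_n^*$ is positive, and a facet $E$ is a source if $\beta_E\wedge v$ represents $\beta_F$ for $v$ pointing into $F$.
This agrees with \eqref{eq:height}.
Indeed, replacing $v_n^*$ by the linear part of $h_E$ does not change the wedge product, so $\beta_E\wedge v$ represents $\beta_F$ exactly when $h_E$ increases along $v$.

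\section{Cellular loops}

After recalling the definition of a loop, we exhibit one on six points of $\R^4$ in Section~\ref{s:six}.
Section~\ref{s:inevitable} assembles copies of these points into a polytope on which loops are inevitable, and Section~\ref{s:higher} extends the construction to $k$-loops.

\subsection{Cellular strings}

\pp
A \defn{cellular $k$-string} in a framed polytope is a sequence of faces of dimension greater than $k$ in which consecutive terms $F,F'$ satisfy $\ta_k(F)\cap\so_k(F')\neq\emptyset$.
It is a \defn{cellular $k$-loop} if some face is repeated, and a \defn{cellular loop} is a $k$-loop for some $k$.
\defn{Inhomogeneous} strings and loops are defined in the same way from the condition that $F\in\so(F')$ or $F'\in\ta(F)$, with no restriction on dimensions.

\subsection{A loop on six points}\label{s:six}

The configuration below is a variant of the example $P_4$ of \cite[\S3.4]{LMP25}.
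It has the same combinatorial type, with coordinates chosen so that everything can be checked by eye, and we use a loop of four faces instead of six.

\pp\label{ss:faces}
In $\R^4$, with coordinates $(x,y,z,w)$, consider the points
\[
\begin{array}{c|rrrrrr}
 &p_1&p_2&p_3&p_4&p_5&p_6\\\hline
x&-2&-2&2&2&-1&1\\
y&-1&1&-1&1&0&0\\
z&1&-1&-1&1&0&0\\
w&1&1&1&1&0&0
\end{array}
\]
On their convex hull, the functionals
\[
\ell_1=-x-w,\qquad \ell_2=-z-w,\qquad \ell_3=x-w,\qquad \ell_4=z-w
\]
are maximal respectively on the faces
\[
F_1=[p_1p_2p_5],\quad F_2=[p_2p_3p_5p_6],\quad F_3=[p_3p_4p_6],\quad F_4=[p_1p_4p_5p_6],
\]
where brackets denote convex hulls.
Taking $r$ modulo $4$, the intersections $E_r=F_{r-1}\cap F_r$ are the edges
\[
E_1=[p_1p_5],\qquad E_2=[p_2p_5],\qquad E_3=[p_3p_6],\qquad E_4=[p_4p_6],
\]
and $F_r=\conv(E_r\cup E_{r+1})$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
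\draw[dashed,gray] (-1,0)--(0.3,1.3) (-1,0)--(0.3,-1.3)
                   (1,0)--(-0.3,1.3) (1,0)--(-0.3,-1.3);
\draw[very thick] (-2,-1)--node[below right]{$E_1$}(-1,0)
                         --node[above right]{$E_2$}(-2,1);
\draw[very thick] (2,-1)--node[below left]{$E_3$}(1,0)
                        --node[above left]{$E_4$}(2,1);
\fill (-2,-1) circle (1.5pt) node[left]{$p_1$};
\fill (-2,1) circle (1.5pt) node[left]{$p_2$};
\fill (2,-1) circle (1.5pt) node[right]{$p_3$};
\fill (2,1) circle (1.5pt) node[right]{$p_4$};
\fill (-1,0) circle (1.5pt) node[left=3pt]{$p_5$};
\fill (1,0) circle (1.5pt) node[right=3pt]{$p_6$};
\end{tikzpicture}
\caption{The projection to the $(x,y)$-plane. The line of each edge passes below the next edge and above the previous one.}
\label{fig:six}
\end{figure}

\pp\label{ss:table}
Project to the $(x,y)$-plane, as in Figure~\ref{fig:six}.
The following table gives the equation $h_r$ of the line through $E_r$, and its values at the other vertices of $F_r$ and of $F_{r-1}$.
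\[
\begin{array}{c|c|c|c}
r&h_r&h_r=2\text{ at}&h_r=-2\text{ at}\\\hline
1&y-x-1&p_2&p_4,\ p_6\\
2&y+x+1&p_3,\ p_6&p_1\\
3&y+x-1&p_4&p_2,\ p_5\\
4&y-x+1&p_1,\ p_5&p_3
\end{array}
\]
Thus $h_r\geq0$ on $F_r$ and $h_r\leq0$ on $F_{r-1}$.
By continuity we can fix $\delta>0$ such that, if the six planar points are moved by at most $\delta$ in each coordinate, then the four lines remain non-vertical and these twelve values keep their signs.

\pp\label{l:six}\stmt{Lemma}
Let $P\subset\R^d$ be a framed polytope, and let $\phi\colon\R^4\to\R^d$ be an injective affine map such that each $\phi(F_r)$ is a face of $P$.
Suppose that there is a map
\begin{equation}\label{eq:rho}
\rho=(\alpha v_1^*+\alpha',\ \gamma v_2^*+\gamma'v_1^*+\gamma'')\colon\R^d\to\R^2,
\qquad \alpha\gamma\neq0,
\end{equation}
such that $\rho\circ\phi$ differs from $(x,y)$ by at most $\delta$ in each coordinate at $p_1,\dots,p_6$.
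Then $P$ has a cellular $1$-loop.

\begin{proof}
Let $y-\lambda x-\mu$ be the equation of the line through $\rho(\phi(E_r))$.
Its composite with $\rho$ vanishes on the edge $\phi(E_r)$, so by \eqref{eq:rho} it equals $\gamma h_{\phi(E_r)}$.
By the choice of $\delta$, this function is non-negative on $\phi(F_r)$ and non-positive on $\phi(F_{r-1})$.
If $\gamma>0$, then \eqref{eq:height} gives $\phi(E_r)\in\ta_1(\phi(F_{r-1}))\cap\so_1(\phi(F_r))$ for all $r$, so $\phi(F_1),\dots,\phi(F_4),\phi(F_1)$ is a $1$-loop.
If $\gamma<0$, the reverse sequence is one.
\end{proof}

\subsection{Loop inevitability}\label{s:inevitable}

\pp\label{ss:construction}
Let $d\geq4$.
For each ordered pair $I=(i,j)$ of distinct indices in $\{1,\dots,d\}$, choose orthonormal vectors $u_I,n_I$ orthogonal to $e_i$ and $e_j$, in such a way that the $u_I$ are pairwise distinct.
This is possible because $d-2\geq2$ leaves at least a circle of choices for each $u_I$.
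For $0<\eps\leq1$, define injective affine maps
\begin{equation}\label{eq:phi}
\phi_I(x,y,z,w)=u_I+\eps x\,e_i+\eps^2y\,e_j+\eps^3z\,n_I-\eps^4w\,u_I,
\end{equation}
and let $P_\eps$ be the convex hull of the $6d(d-1)$ points $\phi_I(p_m)$.
It is $d$-dimensional, since $\phi_I(p_6)-\phi_I(p_5)=2\eps e_i$.

\pp\label{t:inevitable}\stmt{Theorem}
If $\eps$ is small enough, then every admissible frame induces a cellular $1$-loop on $P_\eps$.

\begin{proof}
We first show that each $\phi_I(F_r)$ is a face of $P_\eps$.
Write $\ell_r=ax+bz-w$ and put $\nu=u_I+\eps^3a\,e_i+\eps b\,n_I$.
Then
\[
\angles{\nu,\phi_I(p_m)}=1+\eps^4\ell_r(p_m),
\]
which tends to $1$ as $\eps\to0$, whereas $\angles{\nu,\phi_J(p_m)}$ tends to $\angles{u_I,u_J}<1$ for $J\neq I$.
So for small $\eps$ the functional $\angles{\nu,\cdot}$ is maximal on $P_\eps$ exactly along $\phi_I(F_r)$.
Fix $\eps$ such that this holds for all $I$ and $r$, and such that $3\eps\sqrt d\leq\delta$.

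Now take any admissible frame.
Choose $i$ maximizing $|v_1^*(e_i)|$, and put $f=v_1^*/v_1^*(e_i)$.
The functional $g_0=v_2^*-v_2^*(e_i)f$ is non-zero and vanishes at $e_i$.
Choose $j$ maximizing $|g_0(e_j)|$, and put $g=g_0/g_0(e_j)$.
Then $j\neq i$ and
\[
f(e_i)=g(e_j)=1,\qquad g(e_i)=0.
\]
All coefficients of $f$ and $g$ in the canonical basis lie in $[-1,1]$, so $|f|$ and $|g|$ are at most $\sqrt d$ on unit vectors.

Let $I=(i,j)$.
The map $\rho(q)=\big(\eps^{-1}f(q-u_I),\ \eps^{-2}g(q-u_I)\big)$ has the form \eqref{eq:rho}, and the two coordinates of $\rho(\phi_I(x,y,z,w))$ are
\begin{equation}\label{eq:error}
x+\eps yf(e_j)+\eps^2zf(n_I)-\eps^3wf(u_I)
\quad\text{and}\quad
y+\eps zg(n_I)-\eps^2wg(u_I).
\end{equation}
At the six points we have $|y|,|z|,|w|\leq1$, so these differ from $x$ and $y$ by at most $3\eps\sqrt d\leq\delta$.
Lemma~\ref{l:six} gives the loop.
\end{proof}

\pp\stmt{Example}
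Take the six integer points
\[
(8000x,\ \ 400y,\ \ 20z+160000-w,\ \ 20z-160000+w),
\]
where $(x,y,z,w)$ ranges over $p_1,\dots,p_6$, and apply all even permutations of the coordinates.
Every admissible frame induces a $1$-loop on the convex hull of these $72$ points.

To verify this, note first that $\delta=1/8$ works in \ref{ss:table}.
Each of the twelve values $\pm2$ is the determinant of an edge vector $(1,\pm1)$ and a vector issuing from $p_5$ or $p_6$ whose entries have absolute values at most $3$ and $1$.
Changing every entry by at most $1/4$ keeps the edge pointing rightwards and changes the determinant by at most $6/4+2/16<2$.

Up to the factor $20^4$, the points are given by \eqref{eq:phi} with $\eps=1/20$, $u_I=e_k-e_l$ and $n_I=e_k+e_l$, where $(i,j,k,l)$ is an even permutation.
These vectors have length $\sqrt2$, so we use $\nu=u_I+2\eps^3a\,e_i+\eps b\,n_I$.
On the copy $I$ it takes the values $2+2\eps^4\ell_r(p_m)$, whose maximum is at least $2$.
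For $J\neq I$ we have $\angles{u_I,u_J}\leq1$, $\|\nu-u_I\|\leq2\eps$ and $\|\phi_J(p_m)-u_J\|\leq3\eps$, so its values on the copy $J$ are at most $1+5\sqrt2\,\eps+6\eps^2<2$.
Finally, $|f|$ and $|g|$ are at most $2$ at $u_I$ and $n_I$, so both errors in \eqref{eq:error} are at most $2\eps+2\eps^2<1/8$.

\subsection{Higher loops}\label{s:higher}

To obtain $k$-loops we take an iterated pyramid over the six points, a device also used in \cite[\S3.7]{LMP25}.
The first pivot is replaced by a maximal minor, as is customary in numerical linear algebra (see for instance \cite{SG19}).

\pp\stmt{Theorem}
For every $d\geq4$ there is a $d$-polytope on which every admissible frame induces a cellular $k$-loop for each $k$ with $1\leq k\leq d-3$.

\begin{proof}
Fix such a $k$.
In $\R^{k-1}\times\R^4$, with coordinates $(t,x,y,z,w)$, take the six points $(0,p_m)$ and the $k-1$ apexes $(e_s,0)$.
Let $\hat E_r$ and $\hat F_r$ be the convex hulls of $E_r$ and $F_r$ with all the apexes, and write $\xi=(t,x)\in\R^k$.
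An affine function $h$ on $\R^4$ has the extension $h-h(0)\sum_st_s$, which vanishes at the apexes.
Extending $\ell_r-\max_m\ell_r(p_m)$ shows that $\hat F_r$ is the face maximizing a functional $\angles{c,\xi}+bz-w$.
Extending $h_r$ shows that the $k$-simplex $\hat E_r=\hat F_{r-1}\cap\hat F_r$ projects to a non-vertical hyperplane of the $(\xi,y)$-space, over which the heights are those of \ref{ss:table}.
The twelve signs again survive small perturbations of the projected points.

For each tuple $I=(i_1,\dots,i_k,j)$ of distinct indices, choose orthonormal vectors $u_I,n_I$ orthogonal to $e_{i_1},\dots,e_{i_k},e_j$.
Since $d-k-1\geq2$, we can make the $u_I$ pairwise distinct over all $I$ and all $k$.
Put $\iota_I(\xi)=\sum_s\xi_se_{i_s}$ and
\[
\phi_I(\xi,y,z,w)=u_I+\eps\,\iota_I(\xi)+\eps^2y\,e_j+\eps^3z\,n_I-\eps^4w\,u_I.
\]
Let $P$ be the convex hull of all these copies, for all $k$.
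It is $d$-dimensional as in \ref{ss:construction}.
The vector $\nu=u_I+\eps^3\iota_I(c)+\eps b\,n_I$ satisfies $\angles{\nu,\phi_I}=1+\eps^4(\angles{c,\xi}+bz-w)$, and its values on any other copy tend to $\angles{u_I,u_J}<1$.
So each $\phi_I(\hat F_r)$ is a face of $P$ when $\eps$ is small.

Given an admissible frame and $k$, choose $i_1,\dots,i_k$ maximizing the absolute value of the determinant of $(v_1^*,\dots,v_k^*)$ on $(e_{i_1},\dots,e_{i_k})$.
Let $f_1,\dots,f_k$ be the basis of the span of $v_1^*,\dots,v_k^*$ dual to these vectors.
By Cramer's rule, their coefficients lie in $[-1,1]$.
Put $g_0=v_{k+1}^*-\sum_sv_{k+1}^*(e_{i_s})f_s$, which is non-zero and vanishes at each $e_{i_s}$.
Choose $j$ maximizing $|g_0(e_j)|$, and put $g=g_0/g_0(e_j)$.
For the resulting tuple $I$, let
\[
\rho(q)=\big(\eps^{-1}f_1(q-u_I),\dots,\eps^{-1}f_k(q-u_I),\ \eps^{-2}g(q-u_I)\big).
\]
As in \eqref{eq:error}, at each point of the configuration $\rho\circ\phi_I$ differs from $(\xi,y)$ by at most $3\eps\sqrt d$ in each coordinate.
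So the twelve signs are preserved once $\eps$ is below a bound independent of the frame.
The heights computed through $\rho$ are the $h_{\phi_I(\hat E_r)}$ multiplied by the common factor $\eps^{-2}/g_0(e_j)$.
By \eqref{eq:height}, the four faces $\phi_I(\hat F_r)$ form a $k$-loop in one of the two cyclic orders.
\end{proof}

\pp\stmt{Remark}
The range of $k$ is optimal: a framed $d$-polytope has no $0$-loops and no $(d-2)$-loops \cite[\S3.3]{LMP25}, and its $(d-1)$-strings have length one.

\section{The Kapranov--Voevodsky Conjecture}\label{part:kv}

We recall Steiner's conditions on a based chain complex, and then show that for a framed polytope they amount to the absence of cellular loops.

\subsection{Steiner diagrams}

\pp
Consider a chain complex of free abelian groups in non-negative degrees, with a chosen basis, such that the homomorphism $\aug$ sending each basis element of degree $0$ to $1$ vanishes on boundaries.
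For a chain $c$, write $\bd c=\bd^+c-\bd^-c$, where $\bd^\pm c$ have non-negative coefficients and disjoint supports.
The \defn{atom} of a basis element $b$ of degree $n$ is given by
\[
\angles{b}_n^\pm=b,\qquad \angles{b}_k^\pm=\bd^\pm\angles{b}_{k+1}^\pm\quad(0\leq k<n).
\]

\pp
The basis is \defn{unital} if $\aug\angles{b}_0^\pm=1$ for all $b$.
For $b,b'$ of degree greater than $k$, write $b<_kb'$ if the supports of $\angles{b}_k^+$ and $\angles{b'}_k^-$ meet.
The basis is \defn{loop-free} if the transitive closure of each $<_k$ is antisymmetric.
Following \cite{Ste04} and the terminology of \cite{LMP25}, a complex with a unital loop-free basis is a \defn{Steiner diagram}.

The basis is \defn{strongly loop-free} if the relation ``$b$ occurs in $\bd^-b'$ or $b'$ occurs in $\bd^+b$'' has antisymmetric transitive closure.
A strongly loop-free basis is loop-free \cite[Prop.~3.7]{Ste04}, and a complex with a unital strongly loop-free basis is a \defn{strong Steiner diagram}.

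\subsection{Polytopes and diagrams}

\pp
For a framed polytope $P$, let $\chains(P)$ be the free abelian group on its faces, graded by dimension.
We identify a set of faces with the sum of its elements, and define $\bd F=\ta(F)-\so(F)$ for $\dim F\geq1$.

\pp\label{l:polygon}\stmt{Lemma}
For every face $F$ and $1\leq k<\dim F$,
\[
\bd\so_k(F)=\ta_{k-1}(F)-\so_{k-1}(F)=\bd\ta_k(F).
\]

\begin{proof}
Fix a $(k-1)$-face $E$ of $F$; we compute its coefficient in $\bd\so_k(F)$.
Put $h=h_E$, and let $g$ be the function vanishing on $E$ that differs from $v_{k+1}^*$ by an affine function of $v_1^*,\dots,v_{k-1}^*$.
By \ref{ss:dim}, the map $(h,g)$ sends $F$ onto a two-dimensional polygon $Q$.
It sends $E$ to the origin.

The height over a $k$-face $G\supset E$ has the form $g-\lambda h$, because $h_G-g$ is an affine function of $v_1^*,\dots,v_k^*$ vanishing on $E$.
If $G\in\so_k(F)$, then $F\cap\{g=\lambda h\}$ is a face containing $G$, and it equals $G$ by \ref{ss:dim}.
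As $h$ is not constant on $G$, this makes $G$ the preimage in $F$ of a lower edge of $Q$ through the origin.
Conversely, the preimage of such an edge is a face strictly containing $E$, of dimension at most $k$ by \ref{ss:dim}, and so belongs to $\so_k(F)$ by \eqref{eq:height}.
Under this bijection, $E\in\so(G)$ if the edge lies to the right of the origin, and $E\in\ta(G)$ if it lies to the left.

The lower edges of $Q$ form a path from left to right.
The coefficient we seek is therefore the number of edges of this path ending at the origin, minus the number starting there.
If $h$ takes both signs on $F$, the origin is not an end of the path, and the coefficient is $0$.
If $h\geq0$ on $F$, that is, if $E\in\so_{k-1}(F)$, then $F\cap\{h=0\}=E$ by \ref{ss:dim}.
The origin is then the unique leftmost point of $Q$, the path starts there, and the coefficient is $-1$.
Symmetrically, it is $+1$ if $E\in\ta_{k-1}(F)$.
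This proves the first equality, and the upper edges of $Q$ give the second.
\end{proof}

\pp\label{t:criterion}\stmt{Theorem}
For a framed polytope $P$, the group $\chains(P)$ is an augmented chain complex with a unital basis.
It is a Steiner diagram exactly when $P$ has no cellular loops, and a strong Steiner diagram exactly when $P$ has no inhomogeneous cellular loops.

\begin{proof}
Lemma~\ref{l:polygon} with $k=\dim F-1$ gives $\bd\bd F=0$, and $\aug\circ\,\bd=0$ since an edge has one source and one target.
As $\so_k(F)$ and $\ta_k(F)$ are disjoint, the lemma also gives, by descending induction on $k<\dim F$,
\[
\angles{F}_k^-=\so_k(F),\qquad \angles{F}_k^+=\ta_k(F).
\]
By \ref{ss:dim}, the functional $v_1^*$ has a unique minimum and a unique maximum on $F$.
So $\so_0(F)$ and $\ta_0(F)$ are single vertices, and the basis is unital.

Moreover, $F<_kF'$ now means that $F,F'$ is a cellular $k$-string.
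This never holds with $F=F'$, so the transitive closure of $<_k$ is antisymmetric exactly when there is no $k$-loop.
In the same way, the relation defining strong loop-freeness is the one defining inhomogeneous strings.
\end{proof}

\pp\stmt{Corollary}
For every $d\geq4$ there is a $d$-polytope whose chain complex is not a Steiner diagram for any admissible frame.

\begin{proof}
Combine Theorems~\ref{t:inevitable} and~\ref{t:criterion}.
\end{proof}

\begin{thebibliography}{LMP25}

\bibitem[BKS94]{BKS94}
L.~J. Billera, M.~M. Kapranov and B.~Sturmfels,
\emph{Cellular strings on polytopes},
Proc. Amer. Math. Soc. \textbf{122} (1994), 549--555.

\bibitem[KV91]{KV91}
M.~M. Kapranov and V.~A. Voevodsky,
\emph{Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results)},
Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{32} (1991), 11--27.

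\bibitem[LMP24]{LMP24}
G.~Laplante-Anfossi, A.~M. Medina-Mardones and A.~Padrol,
\emph{Framed polytopes and higher categories} (extended abstract),
S\'em. Lothar. Combin. \textbf{91B} (2024), Art.~41.

\bibitem[LMP25]{LMP25}
G.~Laplante-Anfossi, A.~M. Medina-Mardones and A.~Padrol,
\emph{Framed polytopes and higher categories},
arXiv:2510.12937 (2025).

\bibitem[SG19]{SG19}
L.~Schork and J.~Gondzio,
\emph{Rank revealing Gaussian elimination by the maximum volume concept},
Technical Report ERGO 18-002, University of Edinburgh, revised 2019.

\bibitem[Ste04]{Ste04}
R.~Steiner,
\emph{Omega-categories and chain complexes},
Homology Homotopy Appl. \textbf{6} (2004), 175--200.

\bibitem[Str87]{Str87}
R.~Street,
\emph{The algebra of oriented simplexes},
J. Pure Appl. Algebra \textbf{49} (1987), 283--335.

\bibitem[Zie95]{Zie95}
G.~M. Ziegler,
\emph{Lectures on polytopes},
Graduate Texts in Mathematics 152, Springer, 1995.

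\end{thebibliography}

\end{document}
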